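# Gradient-based dimension reduction for log-concave inputs by oversampling the active subspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Gaussian inputs, the squared error of the ridge approximation of a vector-valued function on its $r$-dimensional active subspace is at most the sum of the discarded eigenvalues. The usual extensions of this bound lose a dimension-dependent factor for uniform inputs and fail for Laplace inputs. We show that, for all independent log-concave inputs, the bound holds with constant $1+\varepsilon$, up to a remainder of relative size $\eta$, once $O(\varepsilon^{-2}r\log(er/\eta))$ input coordinates are added to the active subspace. This number does not depend on the input or output dimension, and its dependence on $r$ and $\eta$ is optimal. We also give a bound for any smaller number of added coordinates, and a dimension-free bound for arbitrary log-concave inputs.

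**Keywords.** Ridge approximation, active subspace, log-concave measure, Poincaré inequality, leverage scores.

## 1. Introduction

A model with many uncertain parameters can often be approximated by a function of a few linear combinations of them. The active subspace method [8] finds such combinations from gradients. Its vector-valued form is due to Zahm, Constantine, Prieur and Marzouk [20]. For $X\sim\mathcal N(m,\Sigma)$, they construct a rank-$r$ projector $P_r$ such that

$$
\mathbb E\,\|f(X)-\mathbb E(f(X)\,|\,P_rX)\|_V^2\le\sum_{i>r}\lambda_i , \tag{1.1}
$$

where the $\lambda_i$ are the generalized eigenvalues of $(H,\Sigma^{-1})$ and $H$ is the second moment matrix of the Jacobian of $f$. They propose uniform and Besov input measures as extensions to be studied.

The difficulty is that (1.1) needs a Poincaré inequality for the *conditional* laws of $X$ given $P_rX$. Such an inequality is known for bounded perturbations of strongly log-concave measures [21], but for the uniform measure on $[-1,1]^d$ that argument gives a constant of order $d$. Teixeira Parente, Wallin and Wohlmuth [18] showed that the conditional constants are unbounded for independent exponential inputs. For log-concave inputs and Lipschitz $f$, they obtain a fractional power of the right-hand side of (1.1), with a dimension-dependent constant. One can also map the input to a Gaussian vector first [9], but the reduced variables are then nonlinear.

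Spectral gaps of conditioned log-concave measures have been studied for a single sum constraint [3] and for central sections of $\ell^p$ balls [2]. Here the constraints are arbitrary in number and direction. The recent proof of the Kannan–Lovász–Simonovits conjecture presented in [4] bounds each conditional Poincaré constant by the norm of the conditional covariance, which itself remains to be bounded. We do not use that result.

### 1.1. Contribution

We recover (1.1) by enlarging the active subspace. Put $L=\log(er/\eta)$, and let $M_f$ be the centered $L^4$ norm of $f$. For independent log-concave inputs, our main result (Proposition 2.2) gives a projector $P$ with

$$
\operatorname{rank}P\le \frac{C\,rL}{\varepsilon^2},\qquad
\mathbb E\,\|f(X)-\mathbb E(f(X)\,|\,PX)\|_V^2\le(1+\varepsilon)\sum_{i>r}\lambda_i+\eta M_f^2 . \tag{1.2}
$$

Here $C$ is universal and $\Sigma$ is the diagonal matrix of the one-dimensional Poincaré constants. The marginals need not be smooth, symmetric or strongly log-concave. Three further results complete (1.2).

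- The factor $L$ in the rank is necessary, and the remainder cannot be removed. This remains true if $1+\varepsilon$ is replaced by any constant and all projectors are allowed (Proposition 4.1).
- With only $s\le rL$ added coordinates, the bound holds with constant $CrL^3/s$, and with $CrL/s$ for uniform inputs (Proposition 3.2).
- For every log-concave input there is a dimension-free bound in terms of the $\sqrt{\lambda_i}$ (Proposition 3.3). It gives the Gaussian rate, up to logarithms, when $\lambda_i=O(i^{-a})$ with $a>2$.

The proofs use several existing ideas. Estimating Bochner's formula one coordinate at a time comes from work on spin systems [11, 12]. Integration by parts on a split-off component of a law is used in [1]. The added coordinates are selected by the reweighting theorem of Cohen et al. [7]. Gaussian observations supply convexity as in stochastic localization [10], and we compare them with random erasures following Polyanskiy and Wu [17]. The main new step is the construction of vector fields that move one input while keeping all active variables fixed, and whose divergence is nearly that of the unconstrained motion.

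Section 2 treats independent inputs. Section 3 introduces random selection and treats dependent inputs. Section 4 gives convergence rates and the lower bound. Proofs are in Appendix A.

## 2. Dimension reduction with independent inputs

Let $X$ be a random vector in $\mathbb R^d$. Let $V=\mathbb R^n$ have the norm $\|v\|_V^2=v^TR_Vv$, with $R_V$ symmetric positive definite. Throughout, $f:\mathbb R^d\to V$ is continuously differentiable, and

$$
H=\mathbb E\big(\nabla f(X)^TR_V\nabla f(X)\big),\qquad M_f=\big(\mathbb E\|f(X)-\mathbb Ef(X)\|_V^4\big)^{1/4}
$$

are finite. For a random variable $Y$ we write

$$
\mathcal E(f\,|\,Y)=\mathbb E\,\|f(X)-\mathbb E(f(X)\,|\,Y)\|_V^2 .
$$

If $Y$ is a linear function of $X$ of rank $k$, this is the squared error of the best ridge function built on any rank-$k$ projector with the same kernel. The letters $c,C$ denote positive universal constants that may change between occurrences. We always take $\varepsilon,\eta\in(0,1]$ and $L=\log(er/\eta)$.

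The Poincaré constant of a law $\pi$ is the least $K$ such that $\operatorname{Var}_\pi g\le K\int|\nabla g|^2d\pi$ for all Lipschitz $g$. We say that $X$ has *independent log-concave inputs* if $X=m+A\xi$, where $A$ is invertible and the $\xi_i$ are independent with log-concave densities. With $c_i$ the Poincaré constant of $\xi_i$, we set

$$
\Sigma=A\operatorname{diag}(c_1,\dots,c_d)A^T. \tag{2.1}
$$

By [5], $\operatorname{Var}\xi_i\le c_i\le12\operatorname{Var}\xi_i$. For Gaussian inputs, $\Sigma$ is the covariance. For the uniform measure on $[-1,1]^d$ it is $4\pi^{-2}I_d$, and for standard Laplace inputs it is $4I_d$. Truncated Besov expansions with exponent $p\ge1$ are also of this form.

An affine change of variables reduces everything to the *normalized* case. There, the $X_i$ are independent, centered and log-concave with Poincaré constant one, so that $\Sigma=I_d$.

### 2.1. A subspace Poincaré inequality

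The next proposition shows that noisy observations of a few coordinates restore the subspace Poincaré inequality. It is proved in Appendix A.2.

**Proposition 2.1.** *Let $X$ be normalized, and let $P$ be an orthogonal projector of rank $r\ge1$. There is a set $S\subset\{1,\dots,d\}$, depending only on $P,\varepsilon,\eta$, with $|S|\le CrL/\varepsilon^2$ and the following property. Let $0<t\le1$ and $Y=\sqrt t\,X_S+G$, where $G$ is standard Gaussian and independent of $X$. Then, for every $f$,*

$$
\mathcal E(f\,|\,PX,Y)\le\frac{1+\varepsilon}{t}\operatorname{trace}\big((I_d-P)H\big)+\eta M_f^2 . \tag{2.2}
$$

*If $\max_iP_{ii}\le c\,\varepsilon^2/L$, one can take $S=\emptyset$.*

### 2.2. Minimizing the upper bound

Let $\lambda_1\ge\dots\ge\lambda_d$ be the generalized eigenvalues of $(H,\Sigma^{-1})$, with $\Sigma^{-1}$-orthonormal eigenvectors $v_i$. As in [20], put $P_r=(\sum_{i\le r}v_iv_i^T)\Sigma^{-1}$.

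In normalized variables, $P_r$ minimizes the trace in (2.2), and the minimum is $\sum_{i>r}\lambda_i$. Observing $X_S$ instead of $Y$ cannot increase the error. Taking $t=1$ therefore gives our main result.

**Proposition 2.2.** *Let $X=m+A\xi$ have independent log-concave inputs, let $\Sigma$ be given by (2.1), and let $1\le r\le d$. There is a set $S$ with $|S|\le CrL/\varepsilon^2$ such that*

$$
\mathcal E(f\,|\,P_rX,\xi_S)\le(1+\varepsilon)\sum_{i>r}\lambda_i+\eta M_f^2 . \tag{2.3}
$$

The set $S$ is obtained from $P_r$ by the reweighting iteration of [7], with no further evaluation of $f$.

The remainder affects the rank only through a logarithm. If $\Delta=\sum_{i>r}\lambda_i>0$, the choice $\eta=\min(1,\varepsilon\Delta/M_f^2)$ makes the right-hand side of (2.3) at most $(1+2\varepsilon)\Delta$.

The leading constant is asymptotically optimal. For standard Gaussian $X$ and $f(x)=x$, every rank-$k$ projector has squared error $d-k$, while $\Delta=d-r$ and $M_f^2\sim d$. Letting $d\to\infty$ excludes any constant below $1-\eta$.

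## 3. Random selection and dependent inputs

When $t$ is small, it is wasteful to replace every noisy observation in (2.2) by an exact one. A random fraction of them is enough, whatever the law of $X$. The results of this section are proved in Appendices A.3 and A.4.

**Proposition 3.1.** *Let $Z$ be a function of $X$ and let $J\subset\{1,\dots,d\}$. For $j\in J$, let $I_j$ be a closed interval of length $\ell_j$, and let $Y_j=\sqrt{t_j}X_j+G_j$ with independent standard Gaussian noise. Suppose that $s\ge1$ and*

$$
\mathbb P(X_j\notin I_j\text{ for some }j\in J)\le\gamma,\qquad \sum_{j\in J}t_j\ell_j^2\le s/4 .
$$

*Then there is $S\subset J$ with $|S|\le s$ and*

$$
\mathcal E(f\,|\,Z,X_S)\le2\,\mathcal E(f\,|\,Z,Y)+16\sqrt\gamma\,M_f^2 .
$$

Combined with Proposition 2.1, this allows a rank close to $r$.

**Proposition 3.2.** *In the setting of Proposition 2.2, for every $1\le s\le rL$ there is a set $S$ with $|S|\le s$ and*

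$$
\mathcal E(f\,|\,P_rX,\xi_S)\le\frac{C\,rL^3}{s}\sum_{i>r}\lambda_i+\eta M_f^2 .
$$

*If the $\xi_i$ are uniform, $L^3$ can be replaced by $L$.*

Proposition 3.1 can also be applied in the eigenbasis of $H$, and then independence is not needed.

**Proposition 3.3.** *Let $X$ have any log-concave density, and define $(\lambda_i,v_i)$ with $\Sigma=\operatorname{Cov}(X)$. For $0\le r<d$ and $s\ge1$, there is a $\Sigma^{-1}$-orthogonal projector $P$, onto the span of $v_1,\dots,v_r$ and at most $s$ other $v_i$, such that*

$$
\mathcal E(f\,|\,PX)\le\frac Cs\Big(\sum_{i>r}\sqrt{\lambda_i}\,\log\frac{ei}{\eta}\Big)^2+\eta M_f^2 .
$$

This applies in particular to the uniform measure on any convex body.

## 4. Illustrations

### 4.1. Algebraic decay of the spectrum

Suppose that $M_f\le1$ and $\lambda_i\le i^{-a}$, and allow a total rank $k\ge2$. Take $\eta=k^{-a}$. Use $\varepsilon=1$ and $r$ of order $k/\log k$ in Proposition 2.2, and $r=s=\lfloor k/2\rfloor$ in Proposition 3.3. Up to constants depending only on $a$, the bounds are as follows.

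| Input law | Range | Squared error at rank $k$ |
|---|---|---|
| Gaussian [20] | $a>1$ | $k^{1-a}$ |
| Independent log-concave | $a>1$ | $(k/\log k)^{1-a}$ |
| Any log-concave | $a>2$ | $k^{1-a}\log^2k$ |

The power of $k$ is optimal, as linear functions of a Gaussian vector show.

### 4.2. Laplace inputs

One might hope for (2.3) at rank $O(r)$, or without a remainder. The following example, constructed in Appendix A.5, rules out both.

**Proposition 4.1.** *Let $K\ge1$, $r\ge1$ and $0<\eta\le e^{-CK}$. There are $d$ and a smooth $f:\mathbb R^d\to\mathbb R^d$ such that, for independent standard Laplace inputs, every projector $P$ with*

$$
\mathcal E(f\,|\,PX)\le K\sum_{i>r}\lambda_i+\eta M_f^2
$$

*has rank at least $c\,K^{-2}\,r\log(r/\eta)$.*

For fixed $\varepsilon$, the rank in (1.2) thus has the optimal order in $r$ and $\eta$ jointly. Letting $\eta\to0$ shows that, without a remainder, no rank depending only on $r$ and $K$ suffices.

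## 5. Conclusions

The Gaussian error bound extends to all independent log-concave inputs, with an asymptotically optimal constant, after logarithmic oversampling. That amount of oversampling is necessary.

For dependent log-concave inputs our bound is weaker, because it involves the square roots of the eigenvalues. We do not know whether $\sum_{i>r}\lambda_i$ can be recovered there up to logarithms. We also leave open whether, for independent inputs, $P_r$ alone satisfies (2.3) with a constant polynomial in $L$.

## Appendix A. Proofs

We use the following published facts.

- **(F1)** A centered log-concave real variable with variance $\sigma^2$ has density at most $1/\sigma$, and its absolute value exceeds $z\sigma$ with probability at most $e^{1-z}$. Every log-concave real variable $\xi$ satisfies $\mathbb E\xi^4\le C(\mathbb E|\xi|)^4$. See [13, Section 5].
- **(F2)** A log-concave law has a finite Poincaré constant $K$ [5], and some $1$-Lipschitz function has variance at least $cK$ [14].
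- **(F3)** Let $\pi\propto e^{-\Phi}$ be a probability with $\Phi$ smooth and convex. Then $C_c^\infty$ is a core for $\mathcal L=\Delta-\nabla\Phi\cdot\nabla$. On the domain of $\mathcal L$, Bochner's formula $\int(\mathcal Lu)^2d\pi=\int(\|\nabla^2u\|_F^2+\nabla u^T\nabla^2\Phi\,\nabla u)\,d\pi$ holds. The semigroup $T_t$ satisfies $2t|\nabla T_tg|^2\le T_t(g^2)$. See [15].
- **(F4)** Let $p_1,\dots,p_d$ lie in an $r$-dimensional space, and let $\alpha>0$. There are weights $\omega_j\in[0,1]$, at most $r/\alpha$ of them different from one, such that $\omega_j^2p_j^T\Gamma^+p_j\le\alpha$ for all $j$. Here $\Gamma^+$ is the pseudoinverse of $\Gamma=\sum_j\omega_j^2p_jp_j^T$. See [7, Lemma 1].
- **(F5)** Suppose that independent positive semidefinite matrices of size at most $r$ have norms at most $\alpha$, and that their sum has mean $\kappa I$. Then the least eigenvalue of the sum is below $\kappa/2$ with probability at most $re^{-\kappa/(8\alpha)}$. See [19].

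### A.1. Two lemmas

The first lemma derives a Poincaré inequality from a Bochner bound that holds only up to a small error.

**Lemma A.1.** *Let $\pi\propto e^{-\Phi}$ be as in (F3). Let $\rho>0$, and let $B\ge0$ with $\beta=\|B\|_{L^2(\pi)}<\infty$. Assume that*

$$
\int\big(\|\nabla w\|_F^2+w^T\nabla^2\Phi\,w\big)d\pi\ge\rho\int(1-B)|w|^2d\pi \tag{A.1}
$$

*for all smooth compactly supported vector fields $w$. Then every centered Lipschitz function $g$ satisfies*

$$
\|g\|_2^2\le\rho^{-1}\|\nabla g\|_2^2+C\beta\|g\|_4^2 .
$$

*Proof.* Since $\|g\|_2\le\|g\|_4$, we may assume that $\beta$ is below a small universal constant. Let $K$ be the Poincaré constant of $\pi$. Put $u=\int_0^\infty T_tg\,dt$ and $w=\nabla u$, so that $-\mathcal Lu=g$.

Interpolation between $L^2$ and $L^\infty$ gives $\|T_tg\|_4\le\sqrt2e^{-t/(2K)}\|g\|_4$. Write $T_t=T_{t/2}T_{t/2}$ and use (F3) to get

$$
\|\nabla T_tg\|_4\le\sqrt{2/t}\;e^{-t/(4K)}\|g\|_4,\qquad\text{hence}\qquad\|w\|_4^2\le CK\|g\|_4^2 .
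$$

By Bochner's formula, the left-hand side of (A.1) for this $w$ equals $\|g\|_2^2$. Since $w\in L^4$ and $B\in L^2$, cutoff and mollification extend (A.1) to $w$. Therefore

$$
\rho\|w\|_2^2\le\|g\|_2^2+C\rho K\beta\|g\|_4^2 .
$$

As $\|g\|_2^2=\int\nabla g\cdot w\,d\pi$, the Cauchy–Schwarz inequality yields

$$
\|g\|_2^4\le\rho^{-1}\|\nabla g\|_2^2\,\big(\|g\|_2^2+C\rho K\beta\|g\|_4^2\big). \tag{A.2}
$$

First apply (A.2) to the centered $1$-Lipschitz function given by (F2). It has $cK\le\|g\|_2^2\le K$, and the Poincaré inequality for $g^2$ gives $\|g\|_4^4\le5K^2$. Thus $c^2K^2\le K/\rho+C\beta K^2$. Since $\beta$ is small, $\rho K\le C$.

For general $g$, (A.2) now reads $x^2\le a(x+b)$, where $x=\|g\|_2^2$, $a=\rho^{-1}\|\nabla g\|_2^2$ and $b=C\beta\|g\|_4^2$. This implies $x\le a+b$. ∎

The second lemma is the classical ground-state representation in dimension one.

**Lemma A.2.** *Let $\nu=e^{-\phi}dx$ be a probability on $\mathbb R$ with $\phi$ smooth and Poincaré constant at most one. For every $R$ there is a smooth $h$ on $(-R,\infty)$ such that*

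$$
h'-\phi'h=1+h^2-\phi'' . \tag{A.3}
$$

*Proof.* Let $w\in C_c^\infty$, and let $u$ be its centered primitive. In $L^2(\nu)$,

$$
\|w\|^2=-\langle u,w'-\phi'w\rangle\le\|w\|\,\|w'-\phi'w\|,\qquad \|w'-\phi'w\|^2=\int(w'^2+\phi''w^2)\,d\nu .
$$

So the form $\int(w'^2+(\phi''-1)w^2)\,d\nu$ is nonnegative. By approximation, this holds for all compactly supported Lipschitz $w$.

Solve $y''-\phi'y'=(\phi''-1)y$ with $y(-R)=0$ and $y'(-R)=1$. Suppose that $y(b)=0$ for some $b>-R$. Then the form vanishes at $y\mathbf 1_{[-R,b]}$. This function is therefore a minimizer, and it solves the equation weakly on $\mathbb R$. That is impossible, since its derivative jumps at $-R$. Hence $y>0$ on $(-R,\infty)$, and $h=-y'/y$ satisfies (A.3). ∎

### A.2. Proof of Proposition 2.1

We may assume $r<d$. Put $Q=I_d-P$, $\delta=\varepsilon/4$ and $\alpha=c_0\delta^2/L$, where $c_0$ is a small universal constant.

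**Step 1: the set $S$.** Apply (F4) to $p_j=Pe_j$, and let $S=\{j:\omega_j\ne1\}$. Then $|S|\le r/\alpha$. If $P_{jj}\le\alpha$ for all $j$, we can take every $\omega_j=1$, so that $S=\emptyset$.

Let $E$ be the range of $\Gamma$, and let $a_j=\omega_j(\Gamma^+)^{1/2}p_j\in E$. Then

$$
\sum_ja_ja_j^T=I_E,\qquad|a_j|^2\le\alpha,\qquad\sum_j|a_j|^2\le r,\qquad\Gamma^{1/2}a_j=\omega_jp_j . \tag{A.4}
$$

**Step 2: reductions.** It suffices to prove, for scalar $f\in C_c^1$, that

$$
\mathcal E(f\,|\,PX,Y)\le\frac{1+\varepsilon}t\,\mathbb E|Q\nabla f|^2+\frac\eta2\|f\|_4^2 . \tag{A.5}
$$

Indeed, a cutoff extends (A.5) to $f-\mathbb Ef$ for every scalar $f$ under consideration. For vector-valued $f$, apply the result to $(f,\Xi)_V$, where $\Xi$ is an independent standard Gaussian vector of $V$, and average over $\Xi$. By Jensen's inequality, the average of $M_{(f,\Xi)_V}^2$ is at most $\sqrt3M_f^2$.

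We will use only that the $X_j$ are independent, centered and log-concave, with Poincaré constants at most one and variances in $[1/12,1]$. These properties are kept by $X^\sigma=\sqrt{1-\sigma^2}X+\sigma N$, where $N$ is an independent standard Gaussian vector. With further independent standard Gaussian noise $G'$, put

$$
Y^\sigma=\sqrt t\,X^\sigma_S+\sqrt{1-\sigma^2}\,G+\sigma G' .
$$

The pair $(PX^\sigma,Y^\sigma)$ is a function of $(PX,Y)$ and of the independent noise $(N,G')$. Hence

$$
\mathcal E(f\,|\,PX,Y)^{1/2}\le\|f(X)-f(X^\sigma)\|_2+\big\|f(X^\sigma)-\mathbb E(f(X^\sigma)\,|\,PX^\sigma,Y^\sigma)\big\|_2 .
$$

Letting $\sigma\to0$ shows that it suffices to prove (A.5) for $X^\sigma$. So we assume that $X_j$ has density $e^{-\phi_j}$, with $\phi_j$ smooth and convex on $\mathbb R$.

**Step 3: a uniform component.** By Chebyshev's inequality, $[-2,2]$ has probability at least $3/4$. The interval on which the density of $X_j$ is at least $1/8$ therefore has probability at least $1/4$. By (F1), it contains an interval $I_j$ of length $1/14$.

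We can thus introduce variables $b_j\in\{0,1\}$ with $\mathbb P(b_j=1)=1/112$, such that $X_j$ is uniform on $I_j$ given $b_j=1$. The pairs $(X_j,b_j)$ are independent of each other and of $G$. Let $z_j$ be the increasing affine function of $x_j$ that maps $I_j$ onto $[-1,1]$, and put

$$
\chi_j=b_j(1-z_j^2)\in[0,1],\qquad\kappa=\mathbb E\chi_j=1/168 .
$$

**Step 4: vector fields in $\operatorname{Ker}P$.** Fix $i\notin S$. Let $\psi$ equal $0$ below $\kappa/8$, equal $1$ above $\kappa/4$, and be affine in between. Define

$$
F_i=\sum_{j\ne i}\chi_ja_ja_j^T\ \text{ on }E,\qquad\psi_i=\psi(\lambda_{\min}(F_i)),\qquad q_j=a_j^TF_i^{-1}a_i,
$$

$$
u_j=\psi_i^2\,\omega_j\chi_jq_j\quad(j\ne i),\qquad v=\psi_i^2e_i-\sum_{j\ne i}u_je_j .
$$

We set $q_j=0$ where $\psi_i=0$. If $E=\{0\}$, we set $\psi_i=1$ and $q_j=0$. None of these quantities depends on $(x_i,b_i)$.

By (A.4) and $\omega_i=1$, we have $\sum_{j\ne i}u_jp_j=\psi_i^2\Gamma^{1/2}a_i=\psi_i^2p_i$. Also $\sum_jq_j^2\le C|a_i|^2$. For $c_0$ small, this gives

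$$
Pv=0,\qquad|v|^2\le\psi_i^2(1+\delta/2). \tag{A.6}
$$

The function $u_j$ is Lipschitz in $x_j\in I_j$ and vanishes at both endpoints. We have $|\partial_j\chi_j|\le C$ and $|\partial_j\psi_i|\le C|a_j|^2$. Where $\psi_i>0$, we also have $\partial_jq_j=-(\partial_j\chi_j)(a_j^TF_i^{-1}a_j)\,q_j$. Hence

$$
|u_j|+|\partial_ju_j|\le C\psi_i|q_j| .
$$

Define $\zeta_i$ by

$$
\psi_i\zeta_i=\sum_{j\ne i}\partial_ju_j+\sqrt t\sum_{j\in S}u_jG_j,
$$

with $\zeta_i=0$ where $\psi_i=0$.

Condition on all the $b_j$ and $\chi_j$. The $u_j$ are then fixed, and the signs of the $z_j$ with $b_j=1$ are independent and uniform. Since $u_j$ is even in each $z_l$, the derivative $\partial_ju_j$ is a fixed multiple of the sign of $z_j$. So $\zeta_i$ is a linear combination of independent signs and standard Gaussians, whose squared coefficients sum to at most $C|a_i|^2$. Therefore

$$
\mathbb P(|\zeta_i|>z)\le2\exp(-cz^2/|a_i|^2), \tag{A.7}
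$$

and $\zeta_i=0$ if $a_i=0$.

**Step 5: an inequality for each coordinate.** We regard functions as depending on $(x,y)$, and $\nabla$ acts on $x$ at fixed $y$. For smooth compactly supported $W$,

$$
\mathbb E(v\cdot\nabla W)=\mathbb E\big[W\,(\psi_i^2\phi_i'(X_i)+\psi_i\zeta_i)\big]. \tag{A.8}
$$

To see this, integrate by parts in each variable. The variable $x_i$ gives the first term, because $Y$ does not involve $X_i$. For $j\ne i$, only the event $b_j=1$ contributes. On that event, the conditional density of $X_j$ on $I_j$, given $Y$ and the other inputs, has logarithmic derivative $\sqrt t\,G_j$ if $j\in S$, and zero otherwise. There are no boundary terms.

Let $w(x,y)$ be scalar, smooth and compactly supported. Take $h=h(x_i)$ from Lemma A.2 for $\phi_i$, with $R$ large enough to cover the support of $w$. Put $k=(1-\delta)h$ and apply (A.8) to $W=kw^2$. Since $v=Qv$,

$$
|2kw\,v\cdot\nabla w|\le|Q\nabla w|^2+k^2|v|^2w^2 .
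$$

We obtain $\mathbb E(|Q\nabla w|^2+\phi_i''w^2)\ge\mathbb E(U_iw^2)$, where

$$
\begin{aligned}
U_i&=\phi_i''+\psi_i^2(k'-\phi_i'k)-k\psi_i\zeta_i-k^2|v|^2\\
&\ge(1-\delta)\Big(\psi_i^2+\frac\delta2\psi_i^2h^2-\psi_ih\zeta_i\Big)
\ge(1-\delta)\Big(\psi_i^2-\frac{\zeta_i^2}{2\delta}\Big).
\end{aligned}
$$

The first inequality uses (A.3), (A.6) and $\phi_i''\ge0$.

Let $\Omega$ be the event $\lambda_{\min}(\sum_j\chi_ja_ja_j^T)<\kappa/2$, taken to be empty if $E=\{0\}$. Since $\alpha\le\kappa/4$, every $\psi_i$ equals one outside $\Omega$. Put

$$
B_0=\mathbf 1_\Omega+\frac1{2\delta}\max_{i\notin S}\zeta_i^2\mathbf 1_{\{|\zeta_i|>\delta\}},\qquad B=2\,\mathbb E(B_0\,|\,X,Y),\qquad\rho=t(1-\delta)^2,
$$

where an empty maximum is zero. Then $U_i\ge(1-\delta)^2(1-2B_0)$. It follows that, for every $i\in\{1,\dots,d\}$,

$$
\mathbb E\big[|Q\nabla w|^2+(\phi_i''+t\mathbf 1_{i\in S})w^2\big]\ge\rho\,\mathbb E\big[(1-B)w^2\big]. \tag{A.9}
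$$

For $i\notin S$ we used that $t\le1$ and that the left-hand side is nonnegative. For $i\in S$ the inequality is immediate.

By (A.7) and the Cauchy–Schwarz inequality,

$$
\mathbb E\,\zeta_i^4\mathbf 1_{\{|\zeta_i|>\delta\}}\le C|a_i|^4e^{-c\delta^2/\alpha}.
$$

Moreover $\sum_i|a_i|^4\le r\alpha\le r\delta^2$. Together with (F5), this gives

$$
\mathbb EB^2\le Cre^{-c\delta^2/\alpha}=Cre^{-cL/c_0}. \tag{A.10}
$$

**Step 6: the conditional laws.** Given $(PX,Y)=(p,y)$, the law $\pi$ of $X$ has density proportional to $e^{-\Phi}$ on $p+\operatorname{Ker}P$, where

$$
\Phi(x)=\sum_j\phi_j(x_j)+\tfrac12|y-\sqrt t\,x_S|^2 .
$$

Let $w:\operatorname{Ker}P\to\operatorname{Ker}P$ be smooth and compactly supported, with components $w_i$ in $\mathbb R^d$. Apply (A.9) to $\theta(Px,y)\,w_i(Qx)$, with $\theta\in C_c^\infty$, and sum over $i$. Since $\theta$ is arbitrary, (A.1) holds for this $w$ and almost every $(p,y)$. Using a countable dense family of fields, it holds for almost every $(p,y)$ and all $w$ simultaneously.

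Apply Lemma A.1 to each such $\pi$ and average. By the Cauchy–Schwarz inequality,

$$
\mathcal E(f\,|\,PX,Y)\le\rho^{-1}\mathbb E|Q\nabla f|^2+C(\mathbb EB^2)^{1/2}\|f\|_4^2 .
$$

We have $\rho^{-1}\le(1+\varepsilon)/t$. By (A.10), the coefficient of $\|f\|_4^2$ is at most $\eta/2$ when $c_0$ is small enough. This proves (A.5). ∎

### A.3. Proof of Proposition 3.1

Put $T=f(X)-\mathbb Ef(X)$. Let $\widetilde X_j$ be the point of $I_j$ nearest to $X_j$, and let $\widetilde Y_j=\sqrt{t_j}\widetilde X_j+G_j$. We first show that

$$
\mathcal E(f\,|\,Z,\widetilde Y)\le\mathcal E(f\,|\,Z,Y)+8\sqrt\gamma\,M_f^2 . \tag{A.11}
$$

We may assume $\gamma>0$ and $M_f>0$. Write $\mathbb E(T\,|\,Z,Y)=g(Z,Y)$. Let $\bar g$ be the projection of $g$ onto the centered ball of $V$ of radius $R=\gamma^{-1/4}M_f$. Then $\|T-\bar g(Z,\widetilde Y)\|_V$ is at most

- $\|T-g(Z,Y)\|_V$ if $\|T\|_V\le R$ and $\widetilde Y=Y$;
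- $2R$ if $\|T\|_V\le R$ and $\widetilde Y\ne Y$;
- $2\|T\|_V$ if $\|T\|_V>R$.

The last two cases contribute at most $4R^2\gamma+4M_f^4/R^2$ to the mean square. This gives (A.11).

Put $p_j=\min(1,2t_j\ell_j^2)$. We claim that, for any $U$ such that $(X,U)$ is independent of $G_j$,

$$
(1-p_j)\,\mathcal E(f\,|\,U)+p_j\,\mathcal E(f\,|\,U,X_j)\le\mathcal E(f\,|\,U,\widetilde Y_j). \tag{A.12}
$$

This is clear if $p_j=1$. Otherwise, work conditionally on $U$. Let $k(y|X_j)$ and $k(y)$ be the conditional and marginal densities of $\widetilde Y_j$. Then

$$
\mathbb E(T\,|\,\widetilde Y_j=y)-\mathbb ET=\mathbb E\Big[\big(\mathbb E(T|X_j)-\mathbb ET\big)\Big(\frac{k(y|X_j)}{k(y)}-1\Big)\Big].
$$

The Cauchy–Schwarz inequality gives

$$
\operatorname{Var}\mathbb E(T|\widetilde Y_j)\le\operatorname{Var}\mathbb E(T|X_j)\cdot\mathbb E\,\chi^2\big(k(\cdot|X_j)\,\|\,k\big),
$$

where variances use the norm of $V$. The $\chi^2$ divergence is convex in its second argument, and $\chi^2(\mathcal N(a,1)\|\mathcal N(b,1))=e^{(a-b)^2}-1$. So the last factor is at most $e^{t_j\ell_j^2}-1\le p_j$. The law of total variance now gives (A.12).

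Let $S$ contain each $j\in J$ with probability $p_j$, independently of everything else. The left-hand side of (A.12) is the error when we observe $U$, whether $j\in S$, and the value of $X_j$ if $j\in S$. Replacing the $\widetilde Y_j$ by such observations, one at a time, gives

$$
\mathbb E_S\,\mathcal E(f\,|\,Z,X_S)\le\mathcal E(f\,|\,Z,\widetilde Y).
$$

Since $\mathbb E|S|\le s/2$, we have $|S|\le s$ with probability at least $1/2$. Some such $S$ has error at most $2\,\mathcal E(f\,|\,Z,\widetilde Y)$, and (A.11) completes the proof. ∎

### A.4. Proofs of Propositions 3.2 and 3.3

For Proposition 3.2, work in normalized variables. Let $J$ be the set given by Proposition 2.1 for $P_r$, with $\varepsilon=1$ and with $\eta/4$ in place of $\eta$. Then $|J|\le C_1rL$ for a universal $C_1\ge1$.

By (F1), centered intervals of a common length $\ell=CL\ge1$ ensure $16\sqrt\gamma\le\eta/2$. For uniform inputs we use the supports instead, so that $\ell=\pi$ and $\gamma=0$. Take $t_j=t=s/(4C_1rL\ell^2)\le1$. Propositions 3.1 and 2.1 give an error of at most

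$$
\frac4t\sum_{i>r}\lambda_i+\eta M_f^2,
$$

as claimed.

For Proposition 3.3, change variables so that $X$ is centered, $\Sigma=I_d$ and $H=\operatorname{diag}(\lambda_i)$. Let $Z=(X_1,\dots,X_r)$ and $J=\{r+1,\dots,d\}$. By (F1), centered intervals of lengths $\ell_j=C\log(ej/\eta)$ ensure $16\sqrt\gamma\le\eta$. For any numbers $\lambda_j'>\lambda_j$, put

$$
\Lambda=\sum_{j>r}\ell_j\sqrt{\lambda_j'},\qquad t_j=\frac{s\sqrt{\lambda_j'}}{4\ell_j\Lambda},
$$

so that $\sum_jt_j\ell_j^2=s/4$.

Given $(Z,Y)$, the density of $X_J$ is a log-concave function times $\exp(-\sum_jt_jx_j^2/2)$. The Brascamp–Lieb inequality [6], applied in an orthonormal basis of $V$, gives

$$
\mathcal E(f\,|\,Z,Y)\le\sum_{j>r}\frac{\lambda_j}{t_j}\le\frac{4\Lambda^2}s .
$$

Apply Proposition 3.1 and let $\lambda_j'\downarrow\lambda_j$. There are finitely many sets $S$, so one of them satisfies the limiting bound. ∎

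### A.5. Proof of Proposition 4.1

The example uses the growth of conditional variances seen for exponential laws in [16, 18]. A Cramér–Rao argument then handles all projectors at once.

**Construction.** Put $\tau=101K$ and $N=\lfloor\log(r/\eta)/(3\tau)\rfloor$. The assumption on $\eta$ ensures $N\ge2$. Split $d=rN$ coordinates into $r$ blocks of size $N$. Let $T_k$ be the sum of the coordinates in block $k$. Let $Q_k$ be the orthogonal projector onto the vectors supported in block $k$ with zero sum.

Choose a smooth $\theta:\mathbb R\to[0,1]$, supported in $[\tau N,\tau N+3]$ and equal to one on $[\tau N+1,\tau N+2]$. With the Euclidean norm on $V=\mathbb R^d$, define

$$
f(x)=\sum_k\theta(T_k)\,Q_kx,\qquad p=\mathbb E\,\theta(T_1)^2,\qquad n_0=r(N-1).
$$

The projector $Q=\sum_kQ_k$ has rank $d-r$, and $\operatorname{trace}(QH)=pn_0$. Since $\Sigma=4I_d$,

$$
\sum_{i>r}\lambda_i\le4pn_0 . \tag{A.13}
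$$

**Estimates in one block.** A sum of $N$ Laplace variables is a difference of two independent Gamma variables. Its density at $t\ge0$ is

$$
g_N(t)=\frac{e^{-t}}{((N-1)!)^2}\int_0^\infty(t+u)^{N-1}u^{N-1}e^{-2u}\,du .
$$

Thus $e^tg_N(t)$ is a polynomial of degree $N-1$ with nonnegative coefficients, and $g_N(t)\ge2^{-N}e^{-t}$ for $t\ge N$. In particular, $p\ge e^{-3\tau N}\ge\eta/r$.

Given $T_1=t\in[\tau N,\tau N+3]$, the density of $X_1$ is proportional to

$$
e^{-|x|}\,g_{N-1}(t-x)/g_{N-1}(t).
$$

For $x<0$, this expression is at most $e^{-2|x|}(1+|x|/t)^{N-2}\le e^{-|x|}$. For $0\le x\le t$, it is at least $(1-x/t)^{N-2}$, whose integral is at least $\tau$. Since $\mathbb E(X_1|T_1=t)=t/N$, we obtain

$$
\mathbb P(X_1<0\,|\,T_1=t)\le1/\tau,\qquad\mathbb E(|X_1|\,|\,T_1=t)\le t/N+2/\tau\le2\tau . \tag{A.14}
$$

This conditional law is log-concave, so its fourth moment is at most $C\tau^4$ by (F1). Independence of the blocks then gives $\mathbb E|f|^4\le C\tau^4N^2(r^2p^2+rp)$. Using $rp\ge\eta$ and $\eta\le e^{-CK}$, we find

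$$
\eta M_f^2\le C\tau^2\sqrt\eta\;pn_0\le pn_0 . \tag{A.15}
$$

**Arbitrary projectors.** Let $P$ have rank at most $n_0/\tau$. Let $\Pi$ be the orthogonal projector onto $\operatorname{Ker}P\cap\operatorname{Im}Q$. Then $Q-\Pi$ is an orthogonal projector of rank at most $n_0/\tau$. Let $\sigma$ be the vector of signs of $X$, and put

$$
W=\sum_k\theta(T_k)\,Q_k\Pi\sigma .
$$

The logarithmic gradient of the density of $X$ is $-\sigma$. Both $PX$ and the $T_k$ are constant along $\operatorname{Im}\Pi$. Integration by parts along that subspace gives $\mathbb E(W|PX)=0$ and

$$
\mathbb E\,(f(X)\cdot W)=p\operatorname{trace}\Pi\ge pn_0/2 .
$$

Now reweight the law of $X$ by $\theta(T_k)^2/p$. The blocks remain independent, and the coordinates within each block are exchangeable. Hence $Q_l\sigma$ is centered with covariance $\gamma_lQ_l$, where $\gamma_l$ is twice the probability that two given signs in block $l$ differ. We have $\gamma_l=1$ for $l\ne k$, and $\gamma_k\le4/\tau$ by (A.14). Also $Q_k\Pi Q_l=-Q_k(Q-\Pi)Q_l$ for $l\neq k$. Summing over $k$ gives

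$$
\mathbb E|W|^2\le p\Big(\frac{4n_0}\tau+\|Q-\Pi\|_F^2\Big)\le\frac{5pn_0}\tau .
$$

By the Cauchy–Schwarz inequality,

$$
\mathcal E(f\,|\,PX)\ge\frac{\big(\mathbb E\,f(X)\cdot W\big)^2}{\mathbb E|W|^2}\ge\frac{\tau\,pn_0}{20}>5K\,pn_0 .
$$

By (A.13) and (A.15), this exceeds $K\sum_{i>r}\lambda_i+\eta M_f^2$. Every projector that satisfies the bound of the proposition therefore has rank greater than $n_0/\tau\ge cK^{-2}r\log(r/\eta)$. ∎

## References

1. V. Bally and L. Caramellino, *Asymptotic development for the CLT in total variation distance*, Bernoulli, 22 (2016).
2. F. Barthe and B. Klartag, *Spectral gaps, symmetries and log-concave perturbations*, arXiv:1907.01823.
3. F. Barthe and E. Milman, *Transference principles for log-Sobolev and spectral-gap with applications to conservative spin systems*, Comm. Math. Phys., 323 (2013).
4. P. Bizeul, B. Klartag, and J. Lehec, *Presenting a proof of the Kannan–Lovász–Simonovits conjecture*, arXiv:2610.05474.
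5. S. G. Bobkov, *Isoperimetric and analytic inequalities for log-concave probability measures*, Ann. Probab., 27 (1999).
6. H. J. Brascamp and E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems*, J. Funct. Anal., 22 (1976).
7. M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, and A. Sidford, *Uniform sampling for matrix approximation*, ITCS 2015; arXiv:1408.5099.
8. P. G. Constantine, E. Dow, and Q. Wang, *Active subspace methods in theory and practice: applications to kriging surfaces*, SIAM J. Sci. Comput., 36 (2014).
9. T. Cui, X. T. Tong, and O. Zahm, *Prior normalization for certified likelihood-informed subspace detection of Bayesian inverse problems*, Inverse Problems, 38 (2022).
10. R. Eldan, *Thin shell implies spectral gap up to polylog via a stochastic localization scheme*, Geom. Funct. Anal., 23 (2013).
11. B. Helffer, *Remarks on decay of correlations and Witten Laplacians, Brascamp–Lieb inequalities and semiclassical limit*, J. Funct. Anal., 155 (1998).
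12. M. Ledoux, *Logarithmic Sobolev inequalities for unbounded spin systems revisited*, Séminaire de Probabilités XXXV, 2001.
13. L. Lovász and S. Vempala, *The geometry of logconcave functions and sampling algorithms*, Random Structures Algorithms, 30 (2007).
14. E. Milman, *On the role of convexity in isoperimetry, spectral gap and concentration*, Invent. Math., 177 (2009).
15. D. Bakry, I. Gentil, and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
16. F. Barthe and P. Wolff, *Remarks on non-interacting conservative spin systems: the case of gamma distributions*, Stochastic Process. Appl., 119 (2009).
17. Y. Polyanskiy and Y. Wu, *Strong data-processing inequalities for channels and Bayesian networks*, arXiv:1508.06025.
18. M. Teixeira Parente, J. Wallin, and B. Wohlmuth, *Generalized bounds for active subspaces*, Electron. J. Stat., 14 (2020).
19. J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math., 12 (2012).
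20. O. Zahm, P. G. Constantine, C. Prieur, and Y. M. Marzouk, *Gradient-based dimension reduction of multivariate vector-valued functions*, SIAM J. Sci. Comput., 42 (2020); arXiv:1801.07922.
21. O. Zahm, T. Cui, K. Law, A. Spantini, and Y. Marzouk, *Certified dimension reduction in nonlinear Bayesian inverse problems*, Math. Comp., 91 (2022).
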